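\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof that a conjecture about even cycles fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verstra\"ete conjectured that, for fixed $\ell<k$, a $C_{2k}$-free graph can be made
$C_{2\ell}$-free while keeping a constant proportion of its edges. Conlon, Mulrenin and
Pohoata showed that Wenger's extremal $C_{10}$-free graphs refute this for $\ell=4$ and
$k=5$. We give a simpler, self-contained proof of their theorem, with the same power
saving. It consists of applying one inclusion--exclusion estimate twice.
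\end{abstract}

\maketitle

\section{Introduction}

Write $\ex(n,F)$ for the largest number of edges that a graph on $n$ vertices can have
without containing $F$. Bondy and Simonovits~\cite{BS74} proved that
$\ex(n,C_{2k})=O(n^{1+1/k})$. A question going back to Erd\H{o}s and
Simonovits~\cite{ES82} is whether forbidding all shorter cycles as well changes the answer
by more than a constant factor.

One approach is to start with a $C_{2k}$-free graph and delete edges until its short
cycles are gone. Four-cycles can be removed in this way while keeping a constant proportion
of the edges, as was shown by Gy\H{o}ri~\cite{Gyori} for $k=3$ and by K\"uhn and
Osthus~\cite{KO05} for all $k\geq 3$. The latter paper records the following conjecture of
Verstra\"ete (see also~\cite{Verstraete}).

\begin{conjecture}\label{conj}
Given $2\leq \ell<k$, there is $c>0$ such that any $C_{2k}$-free bipartite graph can be
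made $C_{2\ell}$-free while keeping at least a $c$-fraction of its edges.
\end{conjecture}

Conlon, Mulrenin and Pohoata~\cite{CMP} recently disproved this for $\ell=4$ and $k=5$ in
two ways. Their first counterexample is sparse and combines results of Chung~\cite{Chung}
and of Grebennikov and Marciano~\cite{GM25} on the hypercube. The second, which is their
main result, has as many edges as a $C_{10}$-free graph can have, up to a constant factor.

\begin{theorem}[{\cite[Theorem 1.3]{CMP}}]\label{thm:wenger}
Let $c>0$. For arbitrarily large $N$, there is a $C_{10}$-free bipartite graph $W$ with two
parts of size $N$ and with $N^{6/5}$ edges, in which every $C_8$-free subgraph has fewer
than $c|E(W)|$ edges.
\end{theorem}

The graph $W$ is Wenger's~\cite{Wenger} point--line incidence graph over $\F_q^5$, and it is
shown in~\cite{CMP} that a $C_8$-free subgraph keeps only an $O(q^{-1/4})$-fraction of its
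edges. That proof decomposes the intersection graph of each pair of parallel classes into
complete bipartite graphs indexed by planes. It then attaches an auxiliary graph to each
piece, bounds these graphs by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, and
compares the total with a convexity bound on the number of cherries.

The proof below needs no decomposition, auxiliary graphs, extremal theorem or convexity. Its
only tool is that sets which overlap little must be small: pairwise intersections of density
$\ve$ force average density $O(\sqrt{\ve})$. The absence of $C_8$ gives certain intersections
density at most $q^{-1}$, and two uses of this fact turn $q^{-1}$ into $O(q^{-1/2})$ and then
into $O(q^{-1/4})$.

We take from~\cite{CMP} the choice of graph and the observation that parallelograms give
$8$-cycles. The intermediate $O(q^{-1/2})$ estimate is also implicit there. The fact about
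overlapping sets is folklore (compare~\cite[Lemma 2.2]{Jukna}), and intersecting translates
of a set to find parallelograms is familiar from Szemer\'edi's cube lemma~\cite{Sz69}. Our
contribution is to notice that this one fact, applied first to translates and then to
directions, gives the whole bound.

\section{Proof of Theorem~\ref{thm:wenger}}

Let $q$ be a prime power and let $v_1,\dots,v_q\in\F_q^n$ be nonzero and pairwise
non-parallel. Their \emph{incidence graph} has the $q^n$ points of $\F_q^n$ on one side and
the $q^n$ lines of the form $x+\F_qv_i$ on the other, with each line joined to its $q$ points.
Wenger's graph $W$ is the case $n=5$ with directions $(1,a,a^2,a^3,a^4)$, $a\in\F_q$. It has
$N=q^5$ vertices in each part and $q^6=N^{6/5}$ edges.

For completeness, we recall from~\cite{Con21} why $W$ is $C_{10}$-free. The five steps between
consecutive points of a $10$-cycle are nonzero multiples of direction vectors, and they sum to
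zero. By the Vandermonde determinant, any five or fewer distinct direction vectors are linearly
independent, so no direction is used exactly once. Some direction is therefore used at least
three times, and hence on two cyclically consecutive steps. This is impossible, since distinct
parallel lines do not meet.

Theorem~\ref{thm:wenger} now follows from the next result on taking any prime power $q>8/c^4$.
The case $n=5$ gives the bound $8^{1/4}q^{23/4}$ for an arbitrary choice of $q$ parallel classes,
which is~\cite[Theorem 3.1]{CMP} with an explicit constant.

\begin{theorem}\label{thm:main}
Let $G$ be the incidence graph of $v_1,\dots,v_q\in\F_q^n$. Every $C_8$-free subgraph $H$ of $G$
satisfies
\[
|E(H)|\leq (8/q)^{1/4}\,|E(G)|.
\]
\end{theorem}

The \emph{density} of a set $S\subseteq\F_q^n$ is $|S|/q^n$.

\begin{lemma}\label{lem}
Let $\ve\geq 1/q$. If any two of $S_1,\dots,S_q\subseteq\F_q^n$ intersect in a set of density at
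most $\ve$, then the average density $\alpha$ of $S_1,\dots,S_q$ is at most $\sqrt{2\ve}$.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt{2/\ve}\,\rceil$. Then $r\leq q$, because $\sqrt{2/\ve}\leq\sqrt{2q}\leq q$. By
inclusion--exclusion, the union of the $r$ largest sets has density at least
$r\alpha-\binom r2\ve$. This is at most $1$, so
$\alpha\leq 1/r+(r-1)\ve/2\leq\sqrt{2\ve}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_i$ be the set of points $x$ that are joined in $H$ to the line $x+\F_qv_i$. The average
density of $A_1,\dots,A_q$ is then $|E(H)|/|E(G)|$.

Fix $i\neq j$ and put $B=A_i\cap A_j$. For distinct $s,t\in\F_q$, the translates $B+sv_i$ and
$B+tv_i$ share at most one point on each line of direction $v_j$. Indeed, if they shared two such
points $x$ and $y$, then
\[
x-sv_i,\qquad x-tv_i,\qquad y-tv_i,\qquad y-sv_i
\]
would be the corners of a parallelogram with sides in directions $v_i$ and $v_j$. All four corners
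lie in $A_i\cap A_j$, so together with the four side lines they would form a $C_8$ in $H$. Thus any
two of the $q$ translates $B+sv_i$ intersect in density at most $1/q$.

Lemma~\ref{lem}, applied to these translates, shows that $A_i\cap A_j$ has density at most
$\sqrt{2/q}$. This holds for all $i\neq j$, so Lemma~\ref{lem}, applied to $A_1,\dots,A_q$, shows
that their average density is at most $\sqrt{2\sqrt{2/q}}=(8/q)^{1/4}$.
\end{proof}

\section{Concluding remarks}

The field structure plays no role in the proof of Theorem~\ref{thm:main}. The same argument applies
to the incidence graph between the elements of a finite abelian group and the cosets of $q\geq2$
subgroups of order $q$, provided that any two of these subgroups intersect trivially.

In the generality of Theorem~\ref{thm:main}, the argument loses at most the factor $8^{1/4}$. To see
this, let $q=p^4$ for a prime $p$ and take the $q$ coordinate directions in $\F_q^q$. Identify $\F_q$
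with $\F_{p^2}\times\F_{p^2}$, write the $i$th coordinate of a point $x$ as $(y_i,z_i)$, and let
$\lambda,\mu\colon\F_{p^2}\to\F_p$ be the coordinate maps of a basis. Keep the edge at $x$ in direction
$i$ exactly when
\[
f_i(x):=\lambda\Bigl(z_i+y_i\sum_{k>i}y_k\Bigr)+\mu\Bigl(\sum_{k\neq i}z_k+y_i\sum_{k<i}y_k\Bigr)=0.
\]
Varying $z_i$ shows that a $1/p=q^{-1/4}$ fraction of the edges is kept. Since the directions are
linearly independent, an $8$-cycle among the kept edges would be a rectangle in two directions $i<j$,
with $f_i=f_j=0$ at every corner. Let $(\Delta y_i,\Delta z_i)$ and $(\Delta y_j,\Delta z_j)$ be the
nonzero changes along its sides. The alternating sums of $f_i$ and $f_j$ over the corners are
$\lambda(\Delta y_i\Delta y_j)$ and $\mu(\Delta y_i\Delta y_j)$, so $\Delta y_k=0$ for some
$k\in\{i,j\}$. Along a side in direction $k$, the functions $f_i$ and $f_j$ then change by
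$\lambda(\Delta z_k)$ and $\mu(\Delta z_k)$ in some order. Hence $\Delta z_k=0$ as well, a
contradiction.

This example needs large dimension. We do not know whether the exponent $23/4$ is best possible for
Wenger's graph itself.

\begin{thebibliography}{99}

\bibitem{BS74}
J.~A. Bondy and M.~Simonovits, Cycles of even length in graphs,
\emph{J. Combin. Theory Ser. B} \textbf{16} (1974), 97--105.

\bibitem{Chung}
F.~R.~K. Chung, Subgraphs of a hypercube containing no small even cycles,
\emph{J. Graph Theory} \textbf{16} (1992), 273--286.

\bibitem{Con21}
D.~Conlon, Extremal numbers of cycles revisited,
\emph{Amer. Math. Monthly} \textbf{128} (2021), 464--466.

\bibitem{CMP}
D.~Conlon, E.~Mulrenin and C.~Pohoata, Two counterexamples to a conjecture about even cycles,
arXiv:2603.24515 (2026).

\bibitem{ES82}
P.~Erd\H{o}s and M.~Simonovits, Compactness results in extremal graph theory,
\emph{Combinatorica} \textbf{2} (1982), 275--288.

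\bibitem{GM25}
A.~Grebennikov and J.~P. Marciano, $C_{10}$ has positive Tur\'an density in the hypercube,
\emph{J. Graph Theory} (2025).

\bibitem{Gyori}
E.~Gy\H{o}ri, $C_6$-free bipartite graphs and product representation of squares,
\emph{Discrete Math.} \textbf{165/166} (1997), 371--375.

\bibitem{Jukna}
S.~Jukna, \emph{Extremal Combinatorics}, 2nd ed., Springer, 2011.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz,
\emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{KO05}
D.~K\"uhn and D.~Osthus, Four-cycles in graphs without a given even cycle,
\emph{J. Graph Theory} \textbf{48} (2005), 147--156.

\bibitem{Sz69}
E.~Szemer\'edi, On sets of integers containing no four elements in arithmetic progression,
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{20} (1969), 89--104.

\bibitem{Verstraete}
J.~Verstra\"ete, Extremal problems for cycles in graphs, in
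\emph{Recent Trends in Combinatorics}, Springer, 2016, 83--116.

\bibitem{Wenger}
R.~Wenger, Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s,
\emph{J. Combin. Theory Ser. B} \textbf{52} (1991), 113--116.

\end{thebibliography}

\end{document}
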